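\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\can}{\operatorname{can}}
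\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Bcy}{\operatorname{B^{cy}}}

\title{On the $K$-theory of coordinate subspaces in affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent
Fix a commutative ring $k$, an integer $\delta\ge 2$, and an ideal $I\subset k[x_1,\dots,x_d]$ generated by nonconstant monomials of degree at most $\delta$. Put $A=k[x_1,\dots,x_d]/I$ and $A_+=(x_1,\dots,x_d)$. The square-free ideals $I$ correspond to the unions of coordinate subspaces of affine $d$-space. Speirs \cite{Speirs} computed the relative groups $K_q(A,A_+)$ for the union of the coordinate axes over a perfect field of characteristic $p$. We determine these groups for \emph{every} monomial ideal over such a field. We also evaluate them in closed form, over every regular $\FF_p$-algebra, for all quadratic monomial ideals and for the union of the coordinate hyperplanes.

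The general answer is phrased in terms of necklaces. A weight $\mm\in\NN^d$ is \emph{singular} if some power of the monomial $x^\mm$ lies in $I$. Let $J_p$ be the set of singular weights not divisible by $p$. An \emph{$r$-necklace} $\nu$ is a nonempty sequence $(u_1,l_1,\dots,u_n,l_n)$, taken up to rotation, in which the $u_i$ are nonconstant monomials outside $I$ and the labels $l_i$ take each of the values $0,\dots,r$ and no others. Its weight is the exponent of $u_1\cdots u_n$, and $|\nu|$ is the order of its group of rotational symmetries. For $0\le j<r$, let $\partial_j\nu$ be obtained by lowering all labels greater than $j$ by one. For $r\geq 1$, let $\partial_r\nu$ be obtained by erasing the labels equal to $r$ and multiplying the monomials which they separated; put $\partial_r\nu=0$ if one of the products lies in $I$. Let $C(\mm)$ be the finite chain complex with $C_r(\mm)$ free abelian on the $r$-necklaces of weight $\mm$, and with
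\[
\partial\nu=\sum_{j=0}^r(-1)^j\,\frac{|\partial_j\nu|}{|\nu|}\,\partial_j\nu .
\]

\begin{theorem}\label{main}
Let $k$ be a perfect field of characteristic $p>0$ and let $I$ be any monomial ideal as above. If $v\ge1$ and $p^v>(\delta-1)q$, then
\[
K_q(A,A_+)\cong\bigoplus_{\mm\in J_p}H_{q-1}\bigl(C(p^v\mm)\bigr)\otimes W(k).
\]
Each summand is a finite sum of groups $W_t(k)$ with $t\le v$.
\end{theorem}

For the closed formulas, suppose first that $I$ is generated by monomials of degree two, squares being allowed. A \emph{cyclic word} is a nonempty word in $x_1,\dots,x_d$, taken up to rotation and up to interchanging adjacent letters whose product is not in $I$. The letters occurring in a cyclic word $\omega$ form a graph, with $x_i$ joined to $x_j$ when $x_ix_j\in I$. The subwords on the connected components of this graph are the \emph{components} of $\omega$. A component is \emph{free} if it is a power of a letter $x_i$ with $x_i^2\notin I$. The \emph{period} of a component is the least length of a cyclic word of which it is a power. A component has a \emph{repetition} if it can be written with two adjacent letters $x_ix_i$ where $x_i^2\notin I$. We call $\omega$ \emph{admissible} if it has a non-free component and no non-free component has a repetition. Write $c$ for the number of components, $f$ for the number of free ones, and $n$ for the total length of the non-free ones. Admissible words are counted in Section~\ref{counting}.

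Let $t(r,n)$ be the number of integers $u\ge0$ with $p^un\le r$. Let $W_t\Omega^j_k$ be the de Rham--Witt groups, which are zero for $t\le0$ or $j<0$, and let $V^j_t\colon W_{t-1}\Omega_k^j\to W_t\Omega^j_k$ be the Verschiebung. Put
\[
G_q(n)=\bigoplus_{r\equiv n\bmod 2}W_{t(r,n)}\Omega_k^{q-r},
\]
and for $p=2$ put
\[
G'_q(n)=
\begin{cases}
\bigoplus_{r\text{ even}}\bigl(\coker V^{q+1-r}_{t(r,n)}\oplus\ker V^{q-r}_{t(r,n)}\bigr)& n\text{ odd},\\[2pt]
G_{q+1}(n)/2\oplus G_q(n)[2]& n\text{ even},
\end{cases}
\]
where $[2]$ denotes the subgroup killed by $2$.

\begin{theorem}\label{quadratic}
Let $k$ be a regular noetherian $\FF_p$-algebra and let $I$ be generated by monomials of degree two. Then $K_q(A,A_+)\cong\bigoplus_\omega K_q(\omega)$, where $\omega$ runs over the admissible cyclic words that are not $p$-th powers. If $p>2$ then
\begin{equation}\label{untwisted}
K_q(\omega)=\bigoplus_{l\ge0}G_{q+l-f}(n)^{\oplus\binom{c-1}{l}}
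\end{equation}
when the period and the length of each non-free component have the same parity, and $K_q(\omega)=0$ otherwise. If $p=2$ then \eqref{untwisted} holds when each non-free component has even period, and otherwise
\[
K_q(\omega)=\bigoplus_{l\ge0}G'_{q+l-f}(n)^{\oplus\binom{b}{l}},\qquad
b=\begin{cases}c-1& n\text{ odd},\\ c-2& n\text{ even}.\end{cases}
\]
\end{theorem}

For the coordinate axes, $I=(x_ix_j)_{i\ne j}$, every admissible word has $c=1$ and $f=0$. Let $\cyc_d(s)$ be the number of these with length and period $s$.

\begin{corollary}\label{axes}
For the coordinate axes over a regular noetherian $\FF_p$-algebra,
\[
K_q(A,A_+)\cong\bigoplus_{s\text{ even}}\ \bigoplus_{p\nmid h}G_q(sh)^{\oplus\cyc_d(s)}\ \oplus\
\bigoplus_{s\text{ odd}}\ \bigoplus_{\substack{h\text{ odd}\\ p\nmid h}}G^\ast_q(sh)^{\oplus\cyc_d(s)},
\]
where $G^\ast=G$ if $p>2$ and $G^\ast=G'$ if $p=2$.
\end{corollary}

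\begin{theorem}\label{hyperplanes}
Let $k$ be a regular noetherian $\FF_p$-algebra, let $d\ge2$ and let $I=(x_1x_2\cdots x_d)$. For $\mm\in J_p$ let $a$ be the least entry of $\mm$ and $z$ the number of entries equal to $a$. Then
\[
K_q(A,A_+)\cong\bigoplus_{\mm\in J_p}\ \bigoplus_{l,r\ge1}\bigl(W_{t(r,a)}\Omega_k^{q+1-l-2r}\bigr)^{\oplus\left(\binom{d-1}{l}-\binom{d-z}{l}\right)}.
\]
\end{theorem}

For a perfect field, Corollary~\ref{axes} is the theorem of \cite{Speirs}, with one correction. When $p=2$ and $q$ is odd we obtain $\cyc_d(s)$ copies of $k$ for each pair of odd numbers $s,h$ with $sh\le q$. The formula printed in \cite{Speirs} has an additional product over an index $v$, and for $d\ge3$ it is nonzero already when $q=1$.

The ring $k[x,y]/(xy)$ was treated by Hesselholt \cite{H07} for regular $\FF_p$-algebras and by Angeltveit and Gerhardt \cite{AG} for $k=\ZZ$; see also Land and Tamme \cite{LT23}. Among other quadratic ideals, $(x_1,\dots,x_d)^2$ was treated by Lindenstrauss and McCarthy \cite{LM} and, over perfectoid rings, by Riggenbach \cite{Rig}. The ideals $(x_1^{a_1},\dots,x_d^{a_d})$ over perfect fields were computed by Angeltveit, Gerhardt, Hill and Lindenstrauss \cite{AGHL} when $p$ divides no $a_i$, and for elementary abelian group rings see Moselle \cite{Mos}. The case $q=2$ of Theorem~\ref{hyperplanes} goes back to Dayton and Weibel \cite{DW}.

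Our strategy starts from that of \cite{HM97,H07,Speirs}. The new step behind Theorem~\ref{main} is that, in a weight highly divisible by $p$, one may replace $\THH(\FF_p)$ by ordinary equivariant homology. This is close in spirit to Kaledin's construction of Witt vectors from the Tate cohomology of tensor powers \cite{Kal}. We do not have a closed formula for the homology of $C(\mm)$ for general $I$. For general $I$ over an arbitrary ring $k$ we prove a formula in terms of the equivariant homology theory defined by $\THH(k)$ (Theorem~\ref{anyring}), and we evaluate it rationally.

\subsection{Overview}
Section~\ref{KtoTC} passes from $K$-theory to $\TC$. Section~\ref{bar} describes the cyclic bar construction by divisors on the circle. Section~\ref{fixed} expresses each $\TC$-group through the fixed points of a single $\TT$-spectrum, and Section~\ref{proofs} proves the three theorems above. Section~\ref{charzero} deals with characteristic zero, and Section~\ref{counting} counts cyclic words.

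\section{Multi-relative $K$-theory and topological cyclic homology}\label{KtoTC}

\noindent
We use nonconnective $K$-theory and integral $\TC$. Call $\sigma\subset\{1,\dots,d\}$ a \emph{face} if $I$ contains no monomial in the variables $x_i$, $i\in\sigma$. A weight is singular exactly when its support is not a face.

Put $A_\tau=A/(x_i:i\notin\tau)$. For a functor $E$ from rings to spectra, let $E^\sigma(A)$ be the total fiber of the cube of spectra $E(A_\tau)$, $\tau\subset\sigma$. The endomorphisms $A\to A_\tau\to A$ are commuting idempotents, and so
\[
E_q(A)\cong\bigoplus_\sigma E^\sigma_q(A).
\]
Let $E^{\mathrm s}(A)$ be the sum of the $E^\sigma(A)$ over the non-faces $\sigma$.

\begin{proposition}\label{trace}
For every $k$ the cyclotomic trace $K^{\mathrm s}(A)\to\TC^{\mathrm s}(A)$ is an equivalence. If $k$ is regular noetherian then $K_q(A,A_+)\cong K^{\mathrm s}_q(A)$.
\end{proposition}
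\begin{proof}
Let $E$ be the fiber of the trace. It is invariant under nilpotent extensions \cite{DGM} and takes Milnor squares to pullbacks \cite[Section 3]{LT19}. We must show that $E^\sigma(A)=0$ when $\sigma$ is not a face. By nil-invariance we may assume that $I$ is square-free, so that $A=k[\Delta]$ is the Stanley--Reisner ring of its complex of faces.

We use induction on the number of faces. If $\Delta$ consists of the subsets of one set $\tau$, the cube is constant in the direction of any $i\in\sigma\setminus\tau$, so its total fiber is zero. Otherwise $\Delta=\Delta_1\cup\Delta_2$ with proper subcomplexes $\Delta_1$ and $\Delta_2$. The square $k[\Delta]=k[\Delta_1]\times_{k[\Delta_1\cap\Delta_2]}k[\Delta_2]$ is a Milnor square, and it remains one when some variables are set to zero. Hence $E^\sigma$ takes it to a pullback, in which three corners vanish by induction.

For a nonempty face $\sigma$, the spectrum $K^\sigma(A)$ is an iterated $NK$-spectrum of $k$. It vanishes when $k$ is regular, which gives the second claim.
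\end{proof}

\section{$\THH$ and the cyclic bar construction}\label{bar}

\noindent
Let $\TT$ be the circle group, $\rho_e\colon\TT\to\TT/C_e$ the root isomorphism, and $T=T(k)$ the genuine cyclotomic spectrum $\THH(k)$. Let $\Pi$ be the pointed monoid consisting of $0$ and the monomials outside $I$. By \cite[Theorem 7.1]{HM97} there is an equivalence of cyclotomic spectra
\[
T(A)\simeq T\wedge\Bcy(\Pi),\qquad \Bcy(\Pi)=\bigvee_{\mm\in\NN^d}B(\mm),
\]
where $B(\mm)$ is the part of weight $\mm$. The summand $\THH^{\mathrm s}(A)$ is the sum over the singular weights. From now on $\mm\ne0$.

\subsection{Divisors on the circle}
The cyclic bar construction of $\NN$ is the free commutative monoid on the simplicial circle. The weight $\mm$ part of $\Bcy(\NN^d)$ is therefore
\[
\Div(\mm)=\Sym^{m_1}(\TT)\times\dots\times\Sym^{m_d}(\TT),
\]
with $\TT$ acting by rotation. A point $D=(D_1,\dots,D_d)$ assigns a monomial $x^{D(\zeta)}$ to each $\zeta\in\TT$. Let $\Dis(\mm)$ be the closed subspace where one of these monomials lies in $I$, and let $U(\mm)$ be its complement. Then $B(\mm)=\Div(\mm)/\Dis(\mm)$ is the one-point compactification of $U(\mm)$. The cyclotomic structure is the homeomorphism
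\[
B(\mm)\cong\rho_e^*B(e\mm)^{C_e}
\]
given by pulling divisors back along $\zeta\mapsto\zeta^e$. If $e$ does not divide $\mm$, then $B(\mm)^{C_e}$ is a point.

Multiplying the points of each $D_i$ gives an equivariant map
\[
\Div(\mm)\to Q(\mm)=\prod_{m_i>0}\TT/C_{m_i}.
\]
On lifting the points to $\RR$ one sees that this is a bundle whose fibers are products of simplices. It is an equivariant homotopy equivalence.

Write $\Theta^j$ for a $j$-dimensional torus with trivial action. Let $h_1,\dots,h_c$ be positive integers with greatest common divisor $g$, and put $\mathbf a=(h_j/g)_j$. Any $\chi\in\ZZ^c$ with $\chi\cdot\mathbf a=1$ is a character of the torus $\prod\TT/C_{h_j}$. As in \cite{AGHL}, it gives an equivariant splitting
\begin{equation}\label{torus}
\TT/C_{h_1}\times\dots\times\TT/C_{h_c}\cong\TT/C_g\times\Theta^{c-1},\qquad\Theta^{c-1}=\ker\chi .
\end{equation}
In particular, if $g=\gcd(\mm)$ then $U(\mm)$ maps equivariantly to $\TT/C_g$. Hence $B(\mm)$ is \emph{induced from $C_g$}, that is, of the form $\TT_+\wedge_{C_g}Y$.

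\begin{lemma}\label{cells}
The space $B(\mm)$ is a finite pointed $\TT$-CW-complex with one cell $\TT/C_{|\nu|}\times\Delta^r$ for each $r$-necklace $\nu$ of weight $\mm$. The $j$-th face of this cell goes to the base point if $\partial_j\nu=0$. Otherwise it is attached to the cell of $\partial_j\nu$ by a map equivariantly homotopic to the projection.
\end{lemma}
\begin{proof}
A point of $U(\mm)$ is a finite set of points on the circle, each carrying a nonconstant monomial outside $I$. Let $y_0>\dots>y_r>0$ be the distinct lengths of the arcs between consecutive points, and label each arc by the index of its length. This gives an $r$-necklace $\nu$. The configurations with necklace $\nu$ are parametrized by $y$, which ranges over an open $r$-simplex, and by a rotation, which is defined modulo $C_{|\nu|}$. The faces of the simplex are given by $y_j=y_{j+1}$ for $j<r$ and by $y_r=0$. They produce the necklaces $\partial_j\nu$. On a face the two parametrizations differ by a rotation depending continuously on $y$, and this can be deformed to the identity.
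\end{proof}

\begin{lemma}\label{connectivity}
If $\mm$ is singular and $g=\gcd(\mm)$, then $\tilde H_n(B(\mm);\ZZ)=0$ whenever $(n+1)(\delta-1)<g$.
\end{lemma}
\begin{proof}
It suffices to use coefficients in a field, so in this proof $k$ is a field. We first recall an estimate of Eisenbud, Reeves and Totaro \cite{ERT}: if $J\subset A$ is generated by monomials $u_1,u_2,\dots$ of degree at most $\delta-1$, then $\Tor^A_n(A/J,k)$ lies in degrees at most $n(\delta-1)$. Indeed, $J$ is filtered with quotients $A/J_j$ shifted by $\deg u_j$, where $J_j=((u_1,\dots,u_{j-1}):u_j)$. The ideal $J_j$ is generated by the monomials $u_i/\gcd(u_i,u_j)$ for $i<j$, and $w/\gcd(w,u_j)$ for the generators $w$ of $I$ that share a variable with $u_j$. All of these have degree at most $\delta-1$, so the estimate follows by induction on $n$.

Now $\tilde H_n(B(\mm);k)$ is the weight $\mm$ part of $\HH_n(A/k)$. Filtering the Hochschild complex by the degree of its first tensor factor shows that it is a subquotient of $A\otimes\Tor_n^A(k,k)$. If it is nonzero, then $\mm=\mm'+\mm''$ with $x^{\mm'}\notin I$ and with $\mm''$ of total degree at most $n(\delta-1)$. Some generator of $I$ is supported in the support of $\mm$, and it does not divide $x^{\mm'}$. So $m'_i\le\delta-1$ for some $i$ with $m_i>0$, and then $g\le m_i\le(n+1)(\delta-1)$.
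\end{proof}

\subsection{Homotopy type for quadratic ideals}
Suppose that $I$ is generated in degree two. The letters sitting at one point of a configuration in $U(\mm)$ may be interchanged. Reading the letters around the circle thus gives a locally constant function from $U(\mm)$ to cyclic words. Its fibers are connected, because an interchange is realized by moving one point through another. So the components of $U(\mm)$ are indexed by the cyclic words $\omega$ of weight $\mm$. Different components of a word do not constrain each other. Writing $B(\omega)$ for the compactified component, we get
\[
B(\mm)=\bigvee_\omega B(\omega),\qquad B(\omega)=B(\omega_1)\wedge\dots\wedge B(\omega_c),
\]
where $\omega_1,\dots,\omega_c$ are the components of $\omega$. Our cyclic words are conjugacy classes in a partially commutative monoid \cite{CF}; in square-free weights this picture is that of toric partial orders \cite{DMR}. The next lemma extends \cite[Lemma 1.6]{H07} and its version in \cite{Speirs}.

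\begin{lemma}\label{words}
Let $\omega$ be a cyclic word with one component, of period $s$ and length $sh$. Then $\omega$ is an $e$-th power if and only if $e$ divides $h$, and in that case its $e$-th root is unique.
\begin{enumerate}
\item If $\omega$ is free, then $B(\omega)\simeq(\TT/C_h)_+$.
\item If $\omega$ is not free and has no repetition, then $B(\omega)\cong\TT_+\wedge_{C_h}S^{s\RR[C_h]-1}$.
\item If $\omega$ is not free and has a repetition, then $B(\omega)$ is equivariantly contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
In the free case $B(\omega)=\Sym^h(\TT)_+$ and everything is clear. So assume that $\omega$ is not free. Let $\mm$ be its weight and $\sigma$ the support of $\mm$.

Write $\TT=\RR/\ZZ$ and lift a configuration to an array of real numbers $t_{i,a}$, for $i\in\sigma$ and $a\in\ZZ$, with
\[
t_{i,a}\le t_{i,a+1},\qquad t_{i,a+m_i}=t_{i,a}+1 .
\]
The configuration lies in $U(\mm)$ when $t_{i,a}\ne t_{j,b}$ for all $(i,a)\ne(j,b)$ with $x_ix_j\in I$. The lift is unique up to the action of $\ZZ^\sigma$ by reindexing. A component $P$ of the space of such arrays is specified by the signs of these differences, so it is convex. Since the graph on $\sigma$ is connected, $P$ is bounded modulo translation by $\RR$. The component of $U(\mm)$ indexed by $\omega$ is $P/\Lambda$ for some such $P$, where $\Lambda\subset\ZZ^\sigma$ is the stabilizer of $P$.

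Let $\mu_i$ be the mean of $t_{i,1},\dots,t_{i,m_i}$. Reindexing by $\mathbf u\in\ZZ^\sigma$ adds $u_i/m_i$ to $\mu_i$. The differences $\mu_i-\mu_j$ are bounded on $P$, so every element of $\Lambda$ is proportional to $\mm$. As $\mm\in\Lambda$, we get $\Lambda=\ZZ\cdot\mm/h'$ for some positive integer $h'$. Reindexing by $\mm/h'$ and then translating by $-1/h'$ is an affine automorphism $\gamma$ of $P$ with $\gamma^{h'}=1$. It preserves the slice $P_0$ on which a chosen $\mu_i$ vanishes, and
\[
P/\Lambda\cong\TT\times_{C_{h'}}P_0 .
\]
By convexity, the $C_e$-fixed set of this space is nonempty and connected if $e$ divides $h'$. It is empty otherwise. The components of this fixed set correspond to the $e$-th roots of $\omega$. Hence $h'=h$, and the claims about roots follow.

A repetition exists exactly when $t_{i,a}=t_{i,a+1}$ at some point of $P$. If there is none, $P$ is open in the affine space of periodic arrays. The linear part of $\gamma$ permutes the $sh$ coordinates of that space freely. So $P_0$ is an invariant open convex set in $s\RR[C_h]-1$, once a fixed point is taken as the origin. This proves (2).

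Now let $x_i$ be a repeated letter. The entries $t_{j,b}$ with $x_ix_j\in I$ cut the sequence $(t_{i,a})_a$ into finite runs, which depend only on $P$. Some run has at least two entries. For the last entry $t_{i,a}$ of each such run, let $e_a(t)$ be the least of the cutting entries that lie above the run on $P$. This is a continuous function on the closure $\bar P$. Replace every such $t_{i,a}$ by $(1-\tau)t_{i,a}+\tau e_a(t)$, for $0\le\tau\le1$. This deformation of $\bar P$ commutes with $\Lambda$ and with translations, and it ends in $\bar P\setminus P$.

The deformation also preserves $\bar P\setminus P$. If $t_{i,a}$ equals a cutting entry above its run, it does not move. If it equals a cutting entry below its run, then so does $t_{i,a-1}$, which does not move. All other forbidden equalities involve only entries that do not move. Since $B(\omega)$ is the quotient of $\bar P/\Lambda$ by $(\bar P\setminus P)/\Lambda$, this proves (3).
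\end{proof}

It follows that roots of arbitrary cyclic words are unique, and that $\rho_e^*B(\omega^e)^{C_e}=B(\omega)$. Consequently $\omega^e$ is admissible if and only if $\omega$ is, and corresponding components have the same period.

\subsection{Homotopy type for the coordinate hyperplanes}
Let $\lambda_j=\CC(1)\oplus\dots\oplus\CC(j)$, where $\zeta\in\TT$ acts on $\CC(i)$ by $\zeta^i$. The next proof combines a simplicial resolution of the discriminant, in the manner of Vassiliev, with the moment curve, which Hesselholt and Madsen \cite{HMc} used for truncated polynomial algebras.

\begin{lemma}\label{crossing}
Let $I=(x_1\cdots x_d)$, let $\mm$ be singular with $\gcd(\mm)=g$, and define $a$ and $z$ as in Theorem~\ref{hyperplanes}. There is an equivalence of genuine suspension spectra
\[
B(\mm)\simeq S^{\lambda_{a-1}}\wedge(\TT/C_g)_+\wedge\Theta^{d-z}_+\wedge\Theta^{z-1},
\]
where the last torus is based at its identity element.
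\end{lemma}
\begin{proof}
Let $O\subset\lambda_{a-1}$ be the convex hull of the curve $(\zeta,\zeta^2,\dots,\zeta^{a-1})$. It is an invariant compact convex neighborhood of $0$. A probability measure $\mu$ on $\TT$ has a moment vector $\hat\mu\in O$. We use two classical facts about the trigonometric moment problem, due to Carath\'eodory and Verblunsky; see \cite[Sections 1.7, 2.2 and 3.1]{Simon}.
\begin{itemize}
\item The map $\mu\mapsto\hat\mu$ is a bijection from the measures supported on fewer than $a$ points onto $\partial O$.
\item The map $\mu\mapsto(\hat\mu,\text{product of the atoms})$ is a bijection from the measures supported on exactly $a$ points onto $(O\setminus\partial O)\times\TT$.
\end{itemize}

Let $X$ be the compact space of pairs $(D,\mu)$ with $D\in\Dis(\mm)$ and $\mu$ a probability measure supported on the common points of $D_1,\dots,D_d$. The fibers of $X\to\Dis(\mm)$ are simplices. Write $Q=Q(\mm)$, and let $Q'\subset Q$ be the subtorus on which the $z$ coordinates with $m_i=a$ agree. By the two facts, the evident map $X\to O\times Q$ has image
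\[
Y=(\partial O\times Q)\cup(O\times Q'),
\]
and each point of $Y$ determines $\mu$. The fiber over that point consists of the choices of the divisors $D_i-\operatorname{supp}\mu$, with prescribed products. It is a product of simplices.

All these spaces are compact and semialgebraic. By the Vietoris--Begle theorem, $X\to\Dis(\mm)$ and $X\to Y$ are homology isomorphisms. The same holds on $C_e$-fixed points, where one finds the same diagram for $\mm/e$ if $e$ divides $\mm$, and empty spaces if not. Both maps are therefore genuine stable equivalences, and they are compatible with the projections to $Q$. So $B(\mm)$ is stably the cofiber of $Y\to O\times Q$, which is $S^{\lambda_{a-1}}\wedge Q/Q'$. Finally $Q\cong Q'\times\Theta^{z-1}$, and $Q'\cong\TT/C_g\times\Theta^{d-z}$ by \eqref{torus}.
\end{proof}

\section{Fixed points and topological cyclic homology}\label{fixed}

\subsection{Arbitrary base rings}
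For a pointed $\TT$-CW-complex $X$ with finite isotropy away from the base point, put $T_q(X)=\pi_q(T\wedge X)^{\TT}$. This homology theory commutes with arbitrary wedges. The Wirthm\"uller isomorphism gives $(T\wedge\TT_+\wedge_{C_g}Y)^\TT\simeq\Sigma(T\wedge Y)^{C_g}$. In this subsection $\ell$ ranges over all primes.

We need the following variant of \cite[Theorem II.4.10]{NS}.

\begin{lemma}\label{fracture}
Let $Z$ be a genuine $\TT$-spectrum induced from a bounded below $C_g$-spectrum, and put $Z_e=\rho_e^*\Phi^{C_e}Z$. There is a natural fiber sequence
\[
Z^\TT\longrightarrow\prod_{e\mid g}Z_e^{h\TT}\xrightarrow{\ \varphi-\can\ }\prod_{e\mid g}\prod_\ell\,(Z_e^{tC_\ell})^{h\TT},
\]
where $\varphi$ is induced by the natural maps $Z_{\ell e}\to Z_e^{tC_\ell}$. Moreover, the fiber of $\can\colon Z_e^{h\TT}\to\prod_\ell(Z_e^{tC_\ell})^{h\TT}$ is $\Sigma(Z_e)_{h\TT}$.
\end{lemma}
\begin{proof}
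The spectrum $Z_e$ is induced from a bounded below spectrum $N$ with an action of a finite group $C$. So $Z_e^{t\TT}\simeq\Sigma N^{tC}$. This is the limit of the spectra $\Sigma(\tau_{\le n}N)^{tC}$, whose homotopy groups are killed by powers of $|C|$, and so it is profinitely complete. By \cite[Lemma II.4.2]{NS}, $(Z_e^{tC_\ell})^{h\TT}$ is its $\ell$-completion. The second claim now follows from the norm sequence.

The maps $Z^\TT\to Z_e^\TT\to Z_e^{h\TT}$, together with the homotopies supplied by the Tate squares, define a natural map from $Z^\TT$ to the fiber of $\varphi-\can$. Both sides are exact in $Z$. Filtering $Z$ by families of subgroups of $C_g$, we may assume that only one $Z_e$ is nonzero. Then $Z^\TT\simeq Z_e^\TT$ and $Z_e$ is free. The Adams isomorphism identifies the displayed sequence with the norm sequence of $Z_e$.
\end{proof}

\begin{theorem}\label{anyring}
Let $k$ be any commutative ring and $I$ any monomial ideal. If $g$ is divisible by all positive integers $e\le(\delta-1)q$, then
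\[
K^{\mathrm s}_q(A)\cong\bigoplus_{\substack{\mm\text{ singular}\\ \gcd(\mm)=1}}T_q(B(g\mm)).
\]
\end{theorem}
\begin{proof}
Let $X_e$ be the wedge of the $B(\mm)$ over the singular weights with $\gcd(\mm)=e$, and put $M_e=T\wedge X_e$. Then $\THH^{\mathrm s}(A)=\bigoplus_eM_e$, with Frobenius maps $M_e\to M_{\ell e}^{tC_\ell}$. By Lemma~\ref{connectivity},
\begin{equation}\label{range}
\pi_j\Sigma(M_e)_{h\TT}=0\qquad\text{for }(\delta-1)j<e,
\end{equation}
and the connectivity of $M_e$ tends to infinity with $e$. The sum of the $M_e$ is therefore also their product, and it commutes with homotopy orbits, homotopy fixed points and Tate constructions. By Proposition~\ref{trace} and the formula of Nikolaus and Scholze \cite[Section II.4]{NS}, $K^{\mathrm s}(A)$ is the fiber of
\begin{equation}\label{NSformula}
\varphi-\can\colon\prod_eM_e^{h\TT}\longrightarrow\prod_e\prod_\ell(M_e^{tC_\ell})^{h\TT}.
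\end{equation}

For a finite set $S$ of positive integers closed under passage to divisors, let $\TC_S$ be the fiber obtained by keeping only the factors with $e\in S$. Then $K^{\mathrm s}(A)=\lim_S\TC_S$. If $S\cup\{e\}$ is another such set, with $e\notin S$, the fiber of $\TC_{S\cup\{e\}}\to\TC_S$ is $\Sigma(M_e)_{h\TT}$ by Lemma~\ref{fracture}. So \eqref{range} gives $K_q^{\mathrm s}(A)\cong\pi_q\TC_S$ as soon as $S$ contains all $e\le(\delta-1)q$.

Take for $S$ the set of divisors of $g$. The spectrum $Z=T\wedge X_g$ is induced from $C_g$ and has $Z_e\simeq M_{g/e}$. Hence $\TC_S\simeq Z^\TT$ by Lemma~\ref{fracture}.
\end{proof}

\subsection{Base rings of characteristic $p$}
Now let $k$ be an $\FF_p$-algebra, and let $\mathcal F$ be the family of finite $p$-subgroups of $\TT$. We work with $p$-local genuine $\TT$-spectra up to maps that are equivalences on the fixed points of all members of $\mathcal F$, and we represent such an object by its smash product with $E\mathcal F_+$. Put $T'=T\wedge E\mathcal F_+$ and $T'_q(X)=\pi_q(T'\wedge X)^\TT$.

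If $g$ has $p$-adic valuation $u$, then $\TT/C_{p^u}\to\TT/C_g$ is a $p$-local homology equivalence on the fixed points of each member of $\mathcal F$. For a complex representation $\lambda$ it follows that
\begin{equation}\label{orbits}
T'_q\bigl((\TT/C_g)_+\wedge S^\lambda\bigr)\cong\pi_{q-1}(T\wedge S^\lambda)^{C_{p^u}}=\TR^{u+1}_{q-1-\lambda}(k;p).
\end{equation}

\begin{proposition}\label{ptypical}
If $v\geq 0$ and $p^{v+1}>(\delta-1)q$, then $K^{\mathrm s}_q(A)\cong\bigoplus_{\mm\in J_p}T'_q(B(p^v\mm))$.
\end{proposition}
\begin{proof}
The Tate spectra in \eqref{NSformula} vanish for $\ell\ne p$. So the fiber splits as a product, over the integers $e$ prime to $p$, of the fibers formed from $M_e,M_{pe},M_{p^2e},\dots$. By \eqref{range}, in degree $q$ only finitely many $e$ contribute, and we may discard the terms after $M_{p^ve}$. Now apply Lemma~\ref{fracture} to $Z=T'\wedge X_{p^ve}$. Its geometric fixed points for $C_{p^i}$, $i\le v$, are $M_{p^{v-i}e}$, and all others vanish.
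\end{proof}

For a $p$-local spectrum $N$ with $\TT$-action, let $N^b$ be the connective cover of the associated Borel complete genuine spectrum. Thus $(N^b)^{C_{p^u}}=\tau_{\ge0}N^{hC_{p^u}}$, and $N\mapsto N^b$ is lax symmetric monoidal. Put $H=(H\ZZ_{(p)})^b$, with trivial action on $H\ZZ_{(p)}$. This is the Eilenberg--MacLane spectrum of the constant Mackey functor: $H^{C_g}\simeq H\ZZ_{(p)}$ for all $g$, restrictions are equivalences, and transfers are multiplication by the index.

The next lemma is a reformulation of \cite[Corollary IV.4.13]{NS}. A stronger, multiplicative form appears in \cite{Zhang}.

\begin{lemma}\label{geometric}
There is an equivalence $T'(\FF_p)\simeq\rho_p^*\Phi^{C_p}H$. For every $\FF_p$-algebra $k$, the spectrum $T'(k)$ is an $H$-module.
\end{lemma}
\begin{proof}
Let $N=\tau_{\ge0}\ZZ^{tC_p}$ with its residual circle action. By \cite[Corollary IV.4.13]{NS}, $\THH(\FF_p)\simeq N$ as an $E_\infty$-ring with $\TT$-action. The map $T(\FF_p)^{C_{p^u}}\to\THH(\FF_p)^{hC_{p^u}}$ is a connective cover; see \cite[Section 5]{HM97} or \cite[Corollary II.4.9]{NS}. So $T'(\FF_p)\simeq N^b$. The equivariant ring map $H\ZZ_{(p)}\to N$ gives a ring map $H\to T'(\FF_p)$, which proves the second claim.

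Put $\Phi=\rho_p^*\Phi^{C_p}H$. Its $C_{p^u}$-fixed points are the cofiber of the norm $H_{hC_{p^{u+1}}}\to H^{C_{p^{u+1}}}$, which is $\tau_{\ge0}\ZZ^{tC_{p^{u+1}}}$. In particular its underlying spectrum with $\TT$-action is $N$. Consider
\[
\Phi^{C_{p^u}}\longrightarrow N^{hC_{p^u}}\longrightarrow(\ZZ^{tC_p})^{hC_{p^u}}\simeq\ZZ^{tC_{p^{u+1}}},
\]
where the last equivalence is \cite[Lemma II.4.1]{NS}. The composite is a connective cover, and the second map is an isomorphism on homotopy groups in nonnegative degrees. Hence $\Phi\simeq N^b$ as well.
\end{proof}

Finally, we recall a theorem of Hesselholt and Madsen \cite[Theorem 2.2.2]{HM01}, in the form given in \cite[Section 3]{H07}. If $k$ is a regular noetherian $\FF_p$-algebra and $\lambda$ is a finite-dimensional complex representation, then
\begin{equation}\label{HM}
\TR^{u+1}_{q-\lambda}(k;p)\cong\bigoplus_{j\ge0}W_{t_j}\Omega_k^{q-2j},\qquad
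t_j=\#\{0\le i\le u:\dim_\CC\lambda^{C_{p^i}}\le j\}.
\end{equation}
Let $p=2$, let $n$ be odd and let $\lambda=\lambda_{2^{u-1}n-1}$, with $u$ large compared to $q$. Then the Verschiebung $\TR^u_{q-\lambda}\to\TR^{u+1}_{q-\lambda}$ corresponds under \eqref{HM} to the sum of the maps $V_{t_j}^{q-2j}$. This is the factor of index $n$ in the Hesselholt--Madsen sequence for $k[x]/(x^2)$; see \cite[Sections 1 and 2]{H08}.

\section{Topological cyclic homology of coordinate subspaces}\label{proofs}

\subsection{Arbitrary monomial ideals}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{trace} and~\ref{ptypical} give
\[
K_q(A,A_+)\cong\bigoplus_{\mm\in J_p}T'_q(B(p^{v-1}\mm)).
\]
Suppose first that $k=\FF_p$, and put $X=B(p^v\mm)$. Then $\rho_p^*X^{C_p}=B(p^{v-1}\mm)$. By Lemma~\ref{geometric}, the isotropy separation sequence of $H\wedge X$ is
\[
\Sigma(H\ZZ_{(p)}\wedge X)_{h\TT}\longrightarrow(H\wedge X)^\TT\longrightarrow\bigl(T'\wedge B(p^{v-1}\mm)\bigr)^\TT .
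\]
Since $p^v>(\delta-1)q$, Lemma~\ref{connectivity} shows that the first term has no homotopy in degrees $\le q$. So the second map is an isomorphism on $\pi_q$.

We compute $\pi_*(H\wedge X)^\TT$ from the cells of Lemma~\ref{cells}. An orbit $\TT/C_g$ contributes $\Sigma H^{C_g}$, which is a copy of $\ZZ_{(p)}$ in degree one. A projection $\TT/C_g\to\TT/C_{g'}$ induces the transfer, which is multiplication by $g'/g$. The cellular complex is therefore $C(p^v\mm)\otimes\ZZ_{(p)}$, shifted up by one. Thus
\[
T'_q(B(p^{v-1}\mm))\cong H_{q-1}(C(p^v\mm))\otimes\ZZ_{(p)}\qquad(k=\FF_p).
\]

Now let $k$ be any perfect field of characteristic $p$. Write $B(p^{v-1}\mm)=\TT_+\wedge_{C_g}Y$, where $g$ has $p$-adic valuation $v-1$. Then
\[
T'_q(B(p^{v-1}\mm))=\pi_{q-1}(T'(k)\wedge Y)^{C_g}
\]
is a module over $\pi_0T'(k)^{C_g}=W_v(k)$. Since $W_v(k)$ is free over $\ZZ/p^v$, the map
\[
W_v(k)\otimes_{\ZZ/p^v}\pi_*(T'(\FF_p)\wedge Y)^{C_g}\longrightarrow\pi_*(T'(k)\wedge Y)^{C_g}
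\]
is a map of homology theories in the $C_g$-space $Y$. By \cite[Theorem 5.5]{HM97}, $\TR^u_*(k;p)$ is a polynomial algebra over $W_u(k)$ on a class of degree two coming from $\FF_p$. Also, $F^{v-u}$ induces an isomorphism $W_v(k)/p^u\cong W_u(k)$. So the map is an isomorphism on orbits, and hence for all $Y$. This proves the formula. The last assertion holds because the group for $\FF_p$ is a finitely generated $\ZZ/p^v$-module.
\end{proof}

\subsection{Quadratic ideals}\label{quadproof}
We begin the proof of Theorem~\ref{quadratic}. Fix $q$ and take $v$ large, in particular with $p^v>q+d$. By Proposition~\ref{ptypical} and Lemma~\ref{words}, $K_q(A,A_+)$ is the sum of the groups $T'_q(B(\omega'))$ over the admissible words $\omega'$ with weight in $p^vJ_p$. Each such word is uniquely of the form $\omega'=\omega^{p^u}$, with $\omega$ admissible and not a $p$-th power. Let $c,f,n$ be the invariants of $\omega$, and note that $p^un\ge p^v$.

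If $n>q+d$ then $K_q(\omega)=0$. In that case $T'_q(B(\omega'))=0$ too, because the fixed sets $B(\omega^{p^i})$ are stably $(n-d)$-connective. On the other hand, every $\omega$ with $n\le q+d$ occurs exactly once, and for these $u$ is as large as we please. It remains to show that $T'_q(B(\omega'))\cong K_q(\omega)$ for such $\omega$.

Put
\[
E(s,h)=\TT_+\wedge_{C_h}S^{s\RR[C_h]}.
\]
Let the $j$-th component of $\omega'$ be the $h_j$-th power of a word that is not itself a proper power. Let $s_j$ be its period if it is not free, and put $s_j=0$ if it is free. By Lemma~\ref{words},
\[
\Sigma^{c-f}B(\omega')\simeq E(s_1,h_1)\wedge\dots\wedge E(s_c,h_c)=\Th(\xi),
\]
the Thom space of an equivariant vector bundle $\xi$ over the torus \eqref{torus}. We keep the notation $g$, $\mathbf a$, $\chi$ used there, and put $N=\sum_js_ja_j$. Then $g$ has $p$-adic valuation $u$, we have $Ng=p^un$, and the fiber of $\xi$ is the $C_g$-representation $N\RR[C_g]$. The first Stiefel--Whitney class of $\xi$ is
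\[
w=\bigl(s_j(h_j-1)\bigr)_j\in(\ZZ/2)^c,\qquad\text{and}\qquad w\cdot\mathbf a\equiv N(g-1)\bmod2 .
\]
Its restriction to $\Theta^{c-1}$ vanishes exactly when $w$ is $0$ or $\chi$ modulo $2$.

\begin{lemma}\label{thom}
There is an equivalence $T'\wedge\Th(\xi)\simeq T'\wedge E(N,g)\wedge L$, where $L=\Theta^{c-1}_+$ if $w$ vanishes on $\Theta^{c-1}$, and $L=\Theta^{c-2}_+\wedge\mathbb S/2$ otherwise. If $N(g-1)$ is odd, multiplication by $2$ is null on $T'\wedge E(N,g)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{geometric} it suffices to prove both statements for $H$, as $H$-modules. The spectrum $H\wedge\Th(\xi)$ is induced from the colimit of a local system of $H$-modules in $C_g$-spectra over $\Theta^{c-1}$, with fiber $H\wedge S^{N\RR[C_g]}$. This fiber is invertible. Its space of automorphisms is therefore $GL_1(H^{C_g})=\ZZ_{(p)}^\times$, which is discrete and is detected on underlying spectra. So the local system is determined by the sign character $w$. A nonzero class in $H^1(\Theta^{c-1};\ZZ/2)$ is pulled back from a circle factor in a suitable splitting, and the colimit of the sign system over a circle is the cofiber of $2$. This gives the first claim.

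A generator $\gamma$ of $C_g$ acts on $S^{N\RR[C_g]}$. The induced self-map of $E(N,g)$ is the action of $\gamma\in\TT$, so it is equivariantly homotopic to the identity. After smashing with $H$ it is multiplication by $\det\gamma=(-1)^{N(g-1)}$, by the description of automorphisms just given. The second claim follows.
\end{proof}

Suppose that $N(g-1)$ is even. Then $N\RR[C_g]$ is the restriction of a $\TT$-representation $\RR^\epsilon\oplus\lambda$ with $\lambda$ complex, $\epsilon\in\{0,1\}$ and $\epsilon\equiv n\bmod 2$. So $E(N,g)\cong(\TT/C_g)_+\wedge S^{\epsilon+\lambda}$, and
\[
\epsilon+2\dim_\CC\lambda^{C_{p^{u-i}}}=p^in\qquad(0\le i\le u).
\]
Apply \eqref{orbits} and \eqref{HM}, with $r=2j+\epsilon$. Since $p^un>q+d$, we obtain
\begin{equation}\label{evenE}
T'_{q'}(E(N,g))\cong G_{q'-1}(n)\qquad\text{for }q'\le q+d .
\end{equation}
The space $\Theta^{c-1}_+$ is stably a wedge of spheres, with $\binom{c-1}{l}$ of them in dimension $c-1-l$. So if $w=0$, then Lemma~\ref{thom} gives
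\begin{equation}\label{assemble}
T'_q(B(\omega'))\cong\bigoplus_lT'_{q+l-f+1}(E(N,g))^{\oplus\binom{c-1}{l}},
\end{equation}
and by \eqref{evenE} this is the group \eqref{untwisted}.

Let $p>2$. Then $w=0$ exactly when the period and the length of each non-free component of $\omega$ have the same parity. If $w\ne0$, then either $w$ is nonzero on $\Theta^{c-1}$, or $w\equiv\chi$ and $N(g-1)$ is odd. In both cases Lemma~\ref{thom} gives $T'\wedge\Th(\xi)=0$, because $2$ is invertible. This proves Theorem~\ref{quadratic} for odd $p$.

\subsection{The case $p=2$}
Here $g$ is even, so $w\equiv\mathbf s=(s_j)_j$ and $w\cdot\mathbf a\equiv N\equiv n$. If all $s_j$ are even, we are in the case $w=0$ treated above.

Suppose that $n$ is even and $w\ne0$. Then $w\not\equiv\chi$, so $L=\Theta^{c-2}_+\wedge\mathbb S/2$, and \eqref{evenE} applies. The spectrum $(T'\wedge E(N,g))^\TT$ is a module over $H^{C_g}=H\ZZ_{(2)}$, so its mod $2$ coefficient sequences split. Therefore
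\[
T'_q(B(\omega'))\cong\bigoplus_l\bigl(G_{q+l-f+1}(n)/2\oplus G_{q+l-f}(n)[2]\bigr)^{\oplus\binom{c-2}{l}},
\]
as required.

Suppose finally that $n$ is odd. Replacing $\chi$ by $\mathbf s-(N-1)\chi$, we may assume that $\chi\equiv w$. Then $L=\Theta^{c-1}_+$, and \eqref{assemble} holds. The representation $N\RR[C_g]$ is the sum of a trivial line, the sign representation, and $\lambda=\lambda_{2^{u-1}n-1}$. This gives a cofiber sequence
\[
(\TT/C_{g/2})_+\wedge S^{1+\lambda}\longrightarrow(\TT/C_g)_+\wedge S^{1+\lambda}\longrightarrow E(N,g).
\]
For $0\le i\le u$ and $j\geq 0$, we have $\dim_\CC\lambda^{C_{2^{u-i}}}\le j$ if and only if $2^in\le2j+2$. Put $r=2j+2$. By \eqref{orbits}, \eqref{HM} and the statement following \eqref{HM}, the first map induces on $T'_{q'}$ the sum of the maps $V^{q'-r}_{t(r,n)}$ over even $r$. By Lemma~\ref{thom} the group $T'_{q'}(E(N,g))$ is killed by $2$, so the resulting extension splits. Hence $T'_{q'}(E(N,g))\cong G'_{q'-1}(n)$ for $q'\le q+d$. Substituting in \eqref{assemble} finishes the proof of Theorem~\ref{quadratic}. \qed

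\subsection{The coordinate hyperplanes}

\begin{proof}[Proof of Theorem~\ref{hyperplanes}]
Take $v$ as in Proposition~\ref{ptypical} and apply Lemma~\ref{crossing} to $p^v\mm$. The space $\Theta^{d-z}_+\wedge\Theta^{z-1}$ is stably a wedge of spheres, with $\binom{d-1}{l}-\binom{d-z}{l}$ of them in dimension $l$. By \eqref{orbits}, each $l$-sphere contributes $\TR^{v+1}_{q-1-l-\lambda}(k;p)$, where $\lambda=\lambda_{p^va-1}$. The subspace of $\lambda$ fixed by $C_{p^{v-i}}$ has complex dimension $p^ia-1$. Since $p^{v+1}>q$, formula \eqref{HM} with $r=j+1$ identifies this group with $\bigoplus_{r\ge1}W_{t(r,a)}\Omega_k^{q+1-l-2r}$.
\end{proof}

\section{The characteristic zero case}\label{charzero}

\noindent
Rationally the groups $K^{\mathrm s}_q(A)$ are cyclic homology groups, as in the work of Corti\~nas \cite{Cor}. The second formula below extends the computations for the coordinate axes in \cite{GRW} and \cite{Speirs}.

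\begin{theorem}
Let $k$ be any commutative ring and write $\HH_j=\HH_j(k\otimes\QQ/\QQ)$. Then
\[
K_q^{\mathrm s}(A)\otimes\QQ\cong\bigoplus_{\mm\text{ singular}}\ \bigoplus_{j\ge0}H_{q-1-j}(C(\mm))\otimes\HH_j .
\]
If $I$ is generated in degree two, this group is
\[
\bigoplus_\omega\bigoplus_{l\ge0}(\HH_{q+l-f-n})^{\oplus\binom{c-1}{l}},
\]
where $\omega$ runs over all admissible cyclic words in which the period and the length of each non-free component have the same parity. If $k$ is a $\QQ$-algebra, then $K^{\mathrm s}_q(A)$ is already rational.
\end{theorem}
\begin{proof}
Rationally, the fixed points of a finite cyclic group split as the sum of the homotopy orbits of the geometric fixed points. So Theorem~\ref{anyring} and \eqref{range} give
\[
K^{\mathrm s}_q(A)\otimes\QQ\cong\bigoplus_{\mm\text{ singular}}\pi_{q-1}(T\wedge B(\mm))_{h\TT}\otimes\QQ .
\]
Write $B(\mm)=\TT_+\wedge_{C_g}Y$. The homotopy orbits are then $(T\wedge Y)_{hC_g}$, and $C_g$ acts trivially on $\pi_*T\otimes\QQ=\HH_*$. Their rational homotopy is thus $\HH_*\otimes\tilde H_*(B(\mm)/\TT;\QQ)$. After rescaling its basis, $C(\mm)\otimes\QQ$ is the cellular complex of $B(\mm)/\TT$. This proves the first formula.

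In the quadratic case, $\Sigma^{c-f}B(\omega)$ is the Thom space of a bundle $\xi$ of rank $n$, as in Section~\ref{quadproof}. Its orbit space has the rational homology of $\Theta^{c-1}_+\wedge S^n$ if $\xi$ is orientable, and is rationally acyclic otherwise. This gives the second formula. The last assertion follows from Theorem~\ref{anyring}, since $T$ is rational when $k$ is.
\end{proof}

\section{Appendix: counting cyclic words}\label{counting}

\noindent
Let $I$ be generated in degree two. Let $\pi(\mm)$ be the number of admissible cyclic words of weight $\mm$ that have one component and are not proper powers. An admissible word is a product of powers of such words and of letters $x_i$ with $x_i^2\notin I$, on disjoint sets of letters with no edges between them. So the numbers $\pi(\mm)$ determine all multiplicities in Theorem~\ref{quadratic}. They are in turn determined by the Hilbert series $h_A=\sum_{x^\mm\notin I}x^\mm$. Write $|\mm|=\sum_i m_i$.

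\begin{lemma}
We have
\[
\prod_\mm\bigl(1-(-1)^{|\mm|}x^\mm\bigr)^{\pi(\mm)}=h_A\cdot\prod_{x_i^2\notin I}(1-x_i).
\]
\end{lemma}
\begin{proof}
Write $B(\mm)=\TT_+\wedge_{C_g}Y$, and let $e(\mm)$ be the reduced Euler characteristic of $Y$ divided by $g$. This is the compactly supported orbifold Euler characteristic of $U(\mm)/\TT$. Stratifying by the number $n$ of distinct points gives
\[
\sum_\mm e(\mm)x^\mm=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}(h_A-1)^n=\log h_A .
\]
We can also compute $e(\mm)$ with Lemma~\ref{words}. A word with several components contributes zero, since it gives a contractible space or a Thom space over a torus $\Theta^{c-1}$ of positive dimension. A free word $x_i^h$ contributes $1/h$. An admissible word with one component, of period $s$ and length $sh$, contributes $(-1)^{sh-1}/h$. The remaining words contribute zero. Summing over $h$ and exponentiating gives the formula.
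\end{proof}

For the coordinate axes, setting every $x_i$ equal to $-y$ gives
\[
\prod_s(1-y^s)^{\cyc_d(s)}=(1-(d-1)y)(1+y)^{d-1},
\]
which is equivalent to the formula for $\cyc_d(s)$ in \cite{Speirs}.

\begin{thebibliography}{99}

\bibitem{AG} V.~Angeltveit and T.~Gerhardt, \emph{On the algebraic $K$-theory of the coordinate axes over the integers}, Homology Homotopy Appl. 13 (2011).

\bibitem{AGHL} V.~Angeltveit, T.~Gerhardt, M.~A. Hill and A.~Lindenstrauss, \emph{On the algebraic $K$-theory of truncated polynomial algebras in several variables}, J. K-Theory 13 (2014).

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Cor} G.~Corti\~nas, \emph{The obstruction to excision in $K$-theory and in cyclic homology}, Invent. Math. 164 (2006).

\bibitem{DW} B.~H. Dayton and C.~A. Weibel, \emph{$K$-theory of hyperplanes}, Trans. Amer. Math. Soc. 257 (1980).

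\bibitem{DMR} M.~Develin, M.~Macauley and V.~Reiner, \emph{Toric partial orders}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{DGM} B.~I. Dundas, T.~G. Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{ERT} D.~Eisenbud, A.~Reeves and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994).

\bibitem{GRW} S.~Geller, L.~Reid and C.~Weibel, \emph{The cyclic homology and $K$-theory of curves}, J. Reine Angew. Math. 393 (1989).

\bibitem{H07} L.~Hesselholt, \emph{On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. 185 (2007).

\bibitem{H08} L.~Hesselholt, \emph{The tower of $K$-theory of truncated polynomial algebras}, J. Topol. 1 (2008).

\bibitem{HM97} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

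\bibitem{HMc} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997).

\bibitem{HM01} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of nilpotent endomorphisms}, Contemp. Math. 271 (2001).

\bibitem{Kal} D.~Kaledin, \emph{Witt vectors as a polynomial functor}, Selecta Math. 24 (2018).

\bibitem{LT19} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem{LT23} M.~Land and G.~Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem{LM} A.~Lindenstrauss and R.~McCarthy, \emph{The algebraic $K$-theory of extensions of a ring by direct sums of itself}, Indiana Univ. Math. J. 57 (2008).

\bibitem{Mos} I.~Moselle, \emph{The algebraic $K$-theory of $k[\operatorname{SL}_2(\FF_q)]$}, arXiv:2606.21421.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

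\bibitem{Rig} N.~Riggenbach, \emph{On the algebraic $K$-theory of double points}, Algebr. Geom. Topol. 22 (2022).

\bibitem{Simon} B.~Simon, \emph{Orthogonal polynomials on the unit circle, Part 1}, Amer. Math. Soc. Colloq. Publ. 54, 2005.

\bibitem{Speirs} M.~Speirs, \emph{On the $K$-theory of coordinate axes in affine space}, arXiv:1901.08550.

\bibitem{Zhang} D.~Zhang, \emph{The $RO(C_{p^n})$-graded Tambara functor of perfectoid THH}, arXiv:2611.26155.

\end{thebibliography}

\end{document}
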